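\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A martingale approach to uniform random covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $(\omega_n)_{n\geq1}$ be independent uniform points of the
  circle, and let $\UU(\omega)$ consist of the points which, for every
  large $n$, lie within $r_n$ of one of $\omega_1,\dots,\omega_n$.
  Koivusalo, Liao and Persson gave conditions for $\UU(\omega)$ to be
  the whole circle, and bounded its Hausdorff dimension from both
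  sides when $r_n=c/n$. We give short proofs of sharper results. The
  covering theorem follows by counting gaps. The two dimension bounds
  follow from a single martingale, which in fact determines the
  dimension: almost surely it is $1-\sigma$, where $\sigma\in(0,1)$
  solves $\sum_{k\geq1}\frac{(2c)^k}{k!}\frac{\sigma}{k-\sigma}=1$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from $x$ to $0$ on the circle
$\T=\mathbb{R}/\mathbb{Z}$. A sequence in $\T$ can approach a point
$y$ at a prescribed speed in two senses. The approximation is
asymptotic if the $n$-th term is within $r_n$ of $y$ for infinitely
many $n$. It is uniform if, as in Dirichlet's theorem, one of the
first $n$ terms is within $r_n$ of $y$ for every large $n$. For the
orbit of an irrational rotation, the dimension of the set of uniformly
approximable points was studied by Kim and Liao \cite{KL}.

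Now let $\omega=(\omega_n)_{n\geq1}$ be independent and uniformly
distributed on $\T$, and let $(r_n)_{n\geq1}$ be positive numbers
tending to $0$. Asymptotic approximation by $\omega$ is the subject of
the covering problem posed by Dvoretzky \cite{Dv} in 1956 and solved
by Shepp \cite{Sh72} in 1972; see Kahane's book \cite{Kah}, and Fan
and Wu \cite{FW} for the dimension. The uniform problem was introduced
by Koivusalo, Liao and Persson \cite{KLP}. It concerns the set
\[
\UU(\omega)=\liminf_{n\to\infty}E_n,\qquad\text{where}\qquad
E_n=\bigcup_{k=1}^nB(\omega_k,r_n)
\]
and $B(x,r)$ is the open arc with centre $x$ and radius $r$.

The first main theorem of \cite{KLP} gives conditions for and against
$\UU(\omega)=\T$, and is derived from two inequalities of Shepp. Most
of that paper is then devoted to an upper and a lower bound for
$\dimh\UU(\omega)$ when $r_n=c/n$. Karagulyan \cite{Kar} later treated
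the covering of subsets of $\T$. Hu, Li and Wang \cite{HLW} extended
the problem to metric spaces, proved zero--one laws, and studied the
critical case on tori of any dimension.

We give simpler proofs of the covering theorem and of both dimension
theorems of \cite{KLP}. The argument also yields the value of the
dimension, which as far as we know had not been determined. We do not
revisit the results of \cite{KLP} on Lebesgue measure and
countability.

\section{Results}

We start with the covering of the whole circle.

\begin{theorem}\label{the:cover}
  (i) If $\sum_n n(1-2r_n)^n<\infty$, then $\UU(\omega)=\T$ almost
  surely.

  (ii) If $\limsup_{n\to\infty}n(1-2r_n)^n>0$, then
  $\UU(\omega)\neq\T$ almost surely.

  (iii) Let $2r_n=\frac{c\log n}{n}$. Then almost surely
  $\UU(\omega)=\T$ if $c>1$, and $\UU(\omega)\neq\T$ if $c\leq1$.
\end{theorem}

\begin{remark}
  Theorem~1 of \cite{KLP} is printed with $r_n$ in place of $2r_n$. As
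  pointed out in \cite{Kar}, the symbol $r_n$ in that theorem stands
  for the length of the arcs. So read, it is contained in
  Theorem~\ref{the:cover}: it has $c>2$ and $c<1$ in (iii), and a
  lower limit and positive probability in (ii). If $r_n$ is read as
  the radius, its first part still follows from (i), but its second
  part is false, as (iii) shows for $r_n=\frac{3\log n}{4n}$. The case
  $c>1$ of (iii) also follows from Devroye's theorem on maximal
  spacings \cite{De}.
\end{remark}

For the dimension, we put
\begin{equation}\label{eq:H}
  H(s,c)=s\int_0^1\frac{e^{2cu}-1}{u^{1+s}}\dd u
  =\sum_{k=1}^\infty\frac{(2c)^k}{k!}\,\frac{s}{k-s},
  \qquad 0<s<1,\quad c>0.
\end{equation}
This function is continuous, and strictly increases from $0$ to
$\infty$ as $s$ runs through $(0,1)$. Let $\sigma=\sigma(c)$ be the
solution of $H(\sigma,c)=1$.

\begin{theorem}\label{the:dim}
  If $nr_n\to c\in(0,\infty)$, then almost surely
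  \[
  \dimh\UU(\omega)=1-\sigma(c).
  \]
\end{theorem}

Thus the dimension is strictly between $0$ and $1$ for every $c$,
which answers the third question in \cite[Section~3]{KLP}. For $c=1$
it is about $0.775$, where the lower bound in \cite{KLP} is about
$0.218$. The two dimension theorems of that paper follow in a few
lines.

\begin{theorem}[{\cite[Theorems 4 and 5]{KLP}}]\label{the:KLP}
  Let $r_n=c/n$ and $\theta>1$. Almost surely,
  \[
  \dimh\UU(\omega)\geq1+
  \frac{\log\bigl(1-\exp\bigl(-2c\frac{\theta-1}{\theta^2}\bigr)\bigr)}
       {\log\theta}.
  \]
  If $c<\frac12$, then also $\dimh\UU(\omega)\leq\log\Lambda/\log\theta$
  almost surely, where $\Lambda$ is the larger root of
  $z^2-(1+\Theta+\Delta)z+\Delta$, with
  \[
  \Theta=2c(\theta-1)(1+\theta^{-2}),\qquad
  \Delta=2c(\theta-1)(\theta^{-1}-\theta^{-2}).
  \]
  For $r_n=n^{-\alpha}$ with $\alpha>1$, the dimension is almost surely
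  $0$.
\end{theorem}

In \cite{KLP} the two bounds have separate proofs, both along
geometric subsequences. The upper bound uses a recursive count of two
types of balls. The lower bound uses an auxiliary set built from
independent blocks, together with two-point correlations, a
concentration estimate and Riesz potentials. We replace all of this by
one martingale, a function of the distance from $y$ to
$\{\omega_1,\dots,\omega_n\}$. Optional stopping gives the upper bound.
For the lower bound, the stopped martingale is used as a density. Its
upward jumps are confined to one short arc at each step, so its energy
can be bounded without estimating the probability that two given
points are both covered.

Several ideas are borrowed. Our martingale is a mixture of the kind
used by Robbins and Siegmund \cite{RS} for minima of independent
variables. Mixing with a power weight, so as to match a self-similar
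boundary, is Shepp's device for Brownian motion \cite{Sh67}. Bounding
the expected energy of random densities is classical \cite{Kah}, and is
also the strategy of \cite{KLP}. The form of Theorem~\ref{the:dim} is
that of Perkins's theorem on Brownian slow points \cite{Pe}. Finally,
in logarithmic time the number of arcs covering a given point resembles
an $M/M/\infty$ queue, and $\sigma$ corresponds to the decay rate of its
busy period, for which see \cite{GS}. No result of these works is used
below.

Besides textbook tools such as optional stopping and Baire's theorem,
we use two standard facts.
\begin{enumerate}
\item[(A)] \emph{The energy criterion} \cite[Theorem~4.13]{Fa}. If a
  compact set carries a probability measure $\nu$ with
  $\iint\|x-y\|^{-t}\dd\nu(x)\dd\nu(y)<\infty$, then its Hausdorff
  dimension is at least $t$.
\item[(B)] \emph{The Hewitt--Savage law} \cite{HS}. If a property of
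  $\omega$ is invariant under permutations of finitely many terms and
  holds on an event of positive probability, then it holds almost
  surely. (Apply the usual statement to the union of the permuted
  copies of the event.)
\end{enumerate}
Note that such a permutation changes only finitely many $E_n$, and
hence does not change $\UU(\omega)$.

\section{Open questions and problems}

Two natural questions are not settled by our arguments.
\begin{enumerate}
\item For $r_n=c/n$, does $\UU(\omega)$ have positive Hausdorff measure
  in dimension $1-\sigma(c)$? Is there an exact gauge function?
\item What is $\dimh\UU(\omega)$ when $nr_n$ oscillates between two
  positive constants?
\end{enumerate}

\section{Proof of Theorem~\ref{the:cover} on covering the circle}

Let $n\geq2$ and $0<r<\frac14$. Let $N$ be the number of $k\leq n$ for
which the arc $(\omega_k,\omega_k+2r)$ contains none of
$\omega_1,\dots,\omega_n$. The arcs $B(\omega_k,r)$, $k\leq n$, fail to
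cover $\T$ exactly when $N>0$, and almost surely the same is true of
their closures. We have $\E N=n(1-2r)^{n-1}$. Two given indices are
both counted when their arcs are disjoint and miss the other $n-2$
points, which has probability $(1-4r)^{n-1}\leq(1-2r)^{2(n-1)}$. Hence
$\E N^2\leq\E N+(\E N)^2$, and the inequalities of Cauchy--Schwarz and
Markov give
\begin{equation}\label{eq:gaps}
  \frac{m}{1+m}\leq
  \Prob\Bigl(\,\bigcup_{k=1}^nB(\omega_k,r)\neq\T\Bigr)\leq m,
  \qquad m=n(1-2r)^{n-1}.
\end{equation}
Part (i) follows from the Borel--Cantelli lemma.

For (ii), let $Q$ be an open arc. By rotation invariance,
$\Prob(Q\not\subset\overline{E_n})\geq|Q|\,\Prob(\overline{E_n}\neq\T)$,
and by \eqref{eq:gaps} this does not tend to $0$. So
$Q\not\subset\overline{E_n}$ for infinitely many $n$ with positive
probability, and by (B) almost surely. Applying this to all arcs with
rational endpoints, we see that almost surely each closed set
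$\bigcap_{n\geq p}\overline{E_n}$ has empty interior. By Baire's theorem
these sets do not cover $\T$, and so $\UU(\omega)\neq\T$.

In (iii) we have $n(1-2r_n)^n\sim n^{1-c}$, so (ii) applies if
$c\leq1$. If $c>1$, take $1<\theta<c$ and $n_j=\lceil\theta^j\rceil$.
For large $j$, every $E_n$ with $n_j\leq n\leq n_{j+1}$ contains
$\bigcup_{k\leq n_j}B(\omega_k,r_{n_{j+1}})$. By \eqref{eq:gaps}, this
union differs from $\T$ with probability at most
$n_j^{1-c/\theta+o(1)}$, which is summable in $j$. The Borel--Cantelli
lemma completes the proof. \qed

\section{Proofs of the dimension results}

In this section $nr_n\to c\in(0,\infty)$, and $\mathscr{S}_n$ is the
$\sigma$-algebra generated by $\omega_1,\dots,\omega_n$.

\subsection{Preparations: the martingale}

Put
\[
D_n(y)=2\min_{k\leq n}\|\omega_k-y\|.
\]
For each $y$ this is the minimum of $n$ independent uniform variables
on $[0,1]$, and $y\in E_n$ means that $D_n(y)<2r_n$. Given $0<s<1$, let
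\begin{equation}\label{eq:phi}
  \varphi_n(x)=x^{-s}-s\int_0^x\frac{(1-v)^{-n}-1}{v^{1+s}}\dd v,
  \qquad M_n(y)=\varphi_n(D_n(y)).
\end{equation}
Then $\varphi_n(x)\leq x^{-s}$ and
$\varphi_n'(x)=-s\,x^{-1-s}(1-x)^{-n}$. Thus $\varphi_n$ is a continuous
decreasing map of $[0,1]$ onto $[-\infty,\infty]$. Subtraction gives
\begin{equation}\label{eq:drift}
  \varphi_n(x)-\varphi_{n+1}(x)=s\int_0^xv^{-s}(1-v)^{-n-1}\dd v.
\end{equation}

\begin{lemma}\label{lem:mart}
  (i) For each $y$, the sequence $(M_n(y))_{n\geq1}$ is a martingale.

  (ii) If $nx_n\to2c$, then $n^{-s}\varphi_n(x_n)$ has a limit, which is
  positive if $s<\sigma(c)$ and negative if $s>\sigma(c)$.
\end{lemma}

\begin{proof}
  Since $\Prob(D_n(y)>v)=(1-v)^n$, both terms of $\varphi_n(D_n(y))$
  have finite expectation. If $\xi$ is uniform on $[0,1]$, then
  \[
  \E\varphi_{n+1}(\min\{x,\xi\})-\varphi_{n+1}(x)
  =-\int_0^x\varphi_{n+1}'(v)\,\Prob(\xi<v)\dd v,
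  \]
  and this is the right side of \eqref{eq:drift}. Hence
  $\E\varphi_{n+1}(\min\{x,\xi\})=\varphi_n(x)$, which is (i). For (ii),
  substitute $v=x_nu$ to get
  \[
  x_n^s\varphi_n(x_n)=1-s\int_0^1\frac{(1-x_nu)^{-n}-1}{u^{1+s}}\dd u
  \longrightarrow1-H(s,c).
  \]
  Dominated convergence applies because the numerator is $O(u)$,
  uniformly for large $n$.
\end{proof}

\begin{lemma}\label{lem:tail}
  If $0<s<\sigma(c)$ and $p\geq1$, then
  $\Prob(y\in E_p\cap\dots\cap E_n)=O(n^{-s})$. The probability does not
  depend on $y$.
\end{lemma}

\begin{proof}
  Increasing $p$ only increases the probability. By
  Lemma~\ref{lem:mart}(ii) we may therefore assume that
  $\varphi_m(2r_{m-1})\geq\varepsilon m^s$ for all $m>p$, with
  $\varepsilon>0$. Let $\tau$ be the first $m\geq p$ with $y\notin E_m$.
  For $p<m\leq\tau$ we have $D_m(y)\leq D_{m-1}(y)<2r_{m-1}$, and so
  $M_m(y)\geq\varepsilon m^s$. By optional stopping, for $n>p$,
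  \[
  \varepsilon n^s\,\Prob(\tau>n)
  \leq\E\bigl(M_{\min\{n,\tau\}}(y)\one_{\{\tau>p\}}\bigr)
  =\E\bigl(M_p(y)\one_{\{\tau>p\}}\bigr)<\infty.\qedhere
  \]
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{the:dim}}

Let $0<s<\sigma(c)$. As $H$ is continuous, $s<\sigma(c+\delta)$ for some
$\delta>0$. Fix $p$, and cut $\T$ into $\lceil n/\delta\rceil$ equal
arcs. Let $N_n$ count the arcs whose midpoint $y$ satisfies
\[
D_m(y)<2(r_m+\delta/m)\qquad\text{for }p\leq m\leq n.
\]
These arcs cover $\bigcap_{m\geq p}E_m$. Lemma~\ref{lem:tail}, applied to
the radii $r_m+\delta/m$, gives $\E N_n=O(n^{1-s})$. By Fatou's lemma,
$\liminf_nN_nn^{s-1}<\infty$ almost surely, and then
$\dimh\bigcap_{m\geq p}E_m\leq1-s$. Take the union over $p$, and let
$s\uparrow\sigma(c)$ along a sequence. \qed

\subsection{Proof of the lower bound in Theorem~\ref{the:dim}}

Fix $0<t<1-\sigma$. By (B), it is enough to prove that
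$\dimh\UU(\omega)\geq t$ on an event of positive probability. Choose
$0<q<\sigma<s<1$ so close to $\sigma$ that
\begin{equation}\label{eq:exponents}
  t+2s-q<1.
\end{equation}
In particular $s+t<1$. We define $\varphi_n$ and $M_n$ with this $s$. By
Lemma~\ref{lem:mart}(ii) and \eqref{eq:drift}, there is a $p$ such that
for all $n\geq p$ we have $2r_n<1$ and
\begin{equation}\label{eq:p}
  \varphi_n(2r_n)<0,\qquad
  \varphi_{n+1}(x)\geq\varphi_n(x)-1\quad\text{for }0<x\leq2r_n.
\end{equation}

\subsubsection*{The densities}
For $n\geq p$, let
\[
A_n=\{\,y\in\T:M_m(y)\geq0\text{ for }p\leq m\leq n\,\}.
\]
These compact sets decrease, and $A_n\subset E_p\cap\dots\cap E_n$ by
\eqref{eq:p}. Hence $\bigcap_nA_n\subset\UU(\omega)$, and
$\Prob(y\in A_n)=O(n^{-q})$ by Lemma~\ref{lem:tail}. Outside the null set
$\{\omega_k:k\geq1\}$, define
\[
W_p=1+\max\{M_p,0\},\qquad W_{n+1}=W_n+\one_{A_n}(M_{n+1}-M_n).
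\]
For each $y$, the sequence $W_n(y)$ is a martingale. On $A_n$ we have
$W_n=1+M_n$ and, by \eqref{eq:p},
\begin{equation}\label{eq:undershoot}
  M_{n+1}\geq\varphi_{n+1}(D_n)\geq-1.
\end{equation}
It follows by induction that $0\leq W_n\leq1$ outside $A_n$. So the
measure $\mu_n=\one_{A_n}W_n\dd y$ satisfies
\begin{equation}\label{eq:mass}
  \E\mu_n(\T)\geq\E\int_\T W_n\dd y-1=\E\max\{M_p(0),0\}=:b>0.
\end{equation}

\subsubsection*{The energy}
For $f,g\geq0$, write
\[
I(f,g)=\iint f(x)g(y)\|x-y\|^{-t}\dd x\dd y,\qquad I(f)=I(f,f).
\]
We claim that $\sup_n\E I(W_n)<\infty$. Split $W_{n+1}=V_n+J_n$, where
\[
J_n=\one_{A_n}\bigl(\varphi_{n+1}(D_{n+1})-\varphi_{n+1}(D_n)\bigr)\geq0
\]
is the jump caused by $\omega_{n+1}$. The function $V_n$ equals
$1+\varphi_{n+1}(D_n)$ on $A_n$ and $W_n$ elsewhere, so it is
non-negative and $\mathscr{S}_n$-measurable. With
$\bar J_n=\E(J_n|\mathscr{S}_n)$, the martingale property reads
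$W_n=V_n+\bar J_n$. Therefore
\begin{equation}\label{eq:step}
\begin{split}
  \E I(W_{n+1})&=\E\bigl(I(V_n)+2I(V_n,\bar J_n)+I(J_n)\bigr)\\
  &\leq\E I(W_n)+\E I(J_n).
\end{split}
\end{equation}

If $J_n(y)>0$, then $y\in A_n$ and
$2\|y-\omega_{n+1}\|=D_{n+1}(y)<D_n(y)<2r_n$. Using
$\varphi_{n+1}(x)\leq x^{-s}$ and \eqref{eq:undershoot}, we obtain
\begin{equation}\label{eq:jump}
  J_n(y)\leq2\,\|y-\omega_{n+1}\|^{-s}\,
  \one_{B(\omega_{n+1},r_n)}(y)\,\one_{A_n}(y).
\end{equation}
Since $\omega_{n+1}$ is independent of $A_n$, this gives
$\E J_n(y)=O(n^{s-1}n^{-q})$. Moreover, for all $x,z\in\T$ and
$0<r\leq\frac12$,
\begin{equation}\label{eq:kernel}
  \int_{B(z,r)}\|y-z\|^{-s}\|y-x\|^{-t}\dd y\leq\frac{4r^{1-s-t}}{1-s-t},
\end{equation}
because the integrand is at most $\|y-z\|^{-s-t}+\|y-x\|^{-s-t}$. By
\eqref{eq:jump} and \eqref{eq:kernel},
\[
\E I(J_n)\leq\frac{8r_n^{1-s-t}}{1-s-t}\int_\T\E J_n(x)\dd x
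=O(n^{t+2s-q-2}),
\]
which is summable by \eqref{eq:exponents}. Finally,
$W_p(y)\leq2\sum_{k\leq p}\|y-\omega_k\|^{-s}$, so \eqref{eq:kernel} with
$r=\frac12$ gives $\E I(W_p)<\infty$. The claim now follows from
\eqref{eq:step}.

\subsubsection*{Conclusion}
The set $A_n$ contains a neighbourhood of $\omega_1$, so $\mu_n(\T)>0$.
Let
\[
Z_n=\frac{\mu_n(\T)^2}{I(\one_{A_n}W_n)}\leq1
\]
be the reciprocal of the $t$-energy of $\nu_n=\mu_n/\mu_n(\T)$. By the
Cauchy--Schwarz inequality and \eqref{eq:mass},
$\E Z_n\geq b^2/\sup_m\E I(W_m)>0$. Since $Z_n\leq1$, Fatou's lemma shows
that $\limsup_nZ_n>0$ with positive probability. On this event, a
subsequence of $(\nu_n)$ has bounded energies and converges weakly. The
limit is a probability measure on $\bigcap_nA_n\subset\UU(\omega)$, and it
has finite $t$-energy by lower semicontinuity. Hence
$\dimh\UU(\omega)\geq t$ by (A). \qed

\subsection{Proof of Theorem~\ref{the:KLP}}

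By Theorem~\ref{the:dim}, we only have to estimate $1-\sigma$.
Restricting the integral in \eqref{eq:H} to $[1/\theta,1]$ gives
$1\geq(e^{2c/\theta}-1)(\theta^\sigma-1)$. Thus
\[
\theta^{-\sigma}\geq1-e^{-2c/\theta}
\geq1-\exp\Bigl(-2c\frac{\theta-1}{\theta^2}\Bigr),
\]
and the lower bound follows on taking logarithms.

The series in \eqref{eq:H} gives
$1\leq\frac{\sigma}{1-\sigma}(e^{2c}-1)$, that is,
\begin{equation}\label{eq:2c}
  1-\sigma\leq1-e^{-2c}\leq2c.
\end{equation}
The quadratic defining $\Lambda$ takes the value $-\Theta\Delta<0$ at
$z=1+\Theta$. Hence, for $c<\frac12$, Bernoulli's inequality yields
\[
\Lambda\geq1+\Theta\geq1+2c(\theta-1)\geq\theta^{2c},
\]
so that $1-\sigma\leq2c\leq\log\Lambda/\log\theta$ for every $\theta>1$.

Lastly, if $\alpha>1$ and $c>0$, then $n^{-\alpha}\leq c/n$ for all large
$n$. By \eqref{eq:2c}, the dimension for $r_n=n^{-\alpha}$ is almost
surely at most $2c$, and we let $c\to0$. \qed

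\end{document}
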